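\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FM}{\mathcal{F}}
\newcommand{\IF}{\mathcal{IF}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\Arn}{\mathsf{A}_n}
\newcommand{\Graphs}{\mathsf{Graphs}_n}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\IBimod}{\mathrm{IBimod}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[The hairy graph model without operad formality]{The hairy graph model for embeddings in $\R^n$, without operad formality}
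\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse, Turchin and Willwacher identified the rational form of the embedding calculus for manifolds in $\R^n$ with the Maurer--Cartan space of a hairy graph complex. Their proof rests on the relative formality of the little discs operads. We give a short proof of their theorem that uses no formality of operads. Both spaces are determined by their values on unions of balls, and there we compare them by means of the forms $d\log(z_s-z_t)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M\subset\R^m$, $m\geq1$, be the complement of a compact submanifold, possibly with boundary, and put $M_*=M\cup\{\infty\}\subset S^m$. Embedding calculus approximates the space of long embeddings $M\hookrightarrow\R^n$ modulo immersions by a derived mapping space $\IBimod^h_{\FM_m}(\IF_M,\FM_n)$ of infinitesimal bimodules over the Fulton--MacPherson operad \cite{AT,Tu}. Fresse, Turchin and Willwacher \cite{FTW} computed this space when the target is replaced by its rationalization $\FM_n^\Q$.

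The deep input of their proof, which is to our knowledge the only one available, is the rational formality of the operad map $\FM_m\to\FM_n$ for $n-m\geq2$. This theorem of Fresse and Willwacher \cite{FW} is proved by obstruction theory for Hopf cooperads, on the foundations of \cite{Fr}. Its real form comes from configuration space integrals \cite{K2,LV,TW}. The proof in \cite{FTW} goes on to use the Reedy cofibrancy of $\IF_M$, derived induction to $\Gamma$-modules, Pirashvili's Dold--Kan theorem, and the cofibrancy of the graph cooperad as a Hopf $\Gamma$-module. None of these is used below.

\subsection{Main results}
We prove the main theorem of \cite{FTW}, in its full range.

\begin{thm}[{\cite[Theorem 1.1]{FTW}}]\label{thm:main}
Let $R$ be an augmented dg commutative algebra that models the pointed space $M_*$, and let $\bar R$ be its augmentation ideal. If $n-m\geq2$, there is a weak equivalence
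\[
\IBimod^h_{\FM_m}(\IF_M,\FM_n^\Q)\simeq\MC_\bullet(\HGC_{\bar R,n}).
\]
\end{thm}

The comparison between the targets $\FM_n$ and $\FM_n^\Q$ \cite[Theorem 1.2]{FTW} is a separate statement, which we neither use nor reprove.

Each side of Theorem~\ref{thm:main} is the homotopy limit of its values on the subsets $U\subset M$ that consist of finitely many balls and a neighborhood of infinity. On such a subset both sides are rationalized configuration spaces, and the whole problem is to identify them naturally in $U$. Let $X(U)$ be the space of embeddings $U\hookrightarrow\R^n$ that rescale and translate each ball (see Section~\ref{ss:balls}). Naturality comes from the following statement.

\begin{thm}\label{thm:formal}
If $n-m\geq2$, the diagram of rational Sullivan algebras $U\mapsto\Omega^*(X(U))$ is formal.
\end{thm}

This can be deduced from \cite{FW}. The new point of the paper is that it has an elementary proof. Write $\R^n=\R^{n-2}\times\C$. Two balls are disjoint when they are disjoint in $\R^{n-2}$ or have different complex coordinates. So $X(U)$ is covered, naturally in $U$, by products in which one factor is the complement of a complex hyperplane arrangement. Counting logarithmic forms on that factor gives a derivation of a model of $X(U)$ that is proportional to the degree on cohomology. Such a derivation forces formality.

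Several of the ideas have earlier sources. Reduction to balls is the method of Weiss \cite{We}, and Proposition~\ref{prop:bimod} is a variant of results of Turchin \cite{Tu}. Arone, Lambrechts and Voli\'c \cite{ALV} used formality of the diagram of balls, which they derived from that of the operad. Logarithmic forms on the second factor of $\R\times\C$ underlie the Kontsevich integral \cite{K1}. Closest in spirit to Section~\ref{s:formal} is the work of Boavida de Brito and Horel \cite{BH}, who also obtain weights by splitting off a plane, using additivity and the Grothendieck--Teichm\"uller group. Lemma~\ref{lem:euler} is an infinitesimal form of Sullivan's criterion \cite{Su}; compare \cite{CH} for diagrams, and \cite{Ma,Em} for Euler derivations and change of field. Lemma~\ref{lem:graphs} is due to Kontsevich and Lambrechts--Voli\'c \cite{K2,LV}, and Lemma~\ref{lem:CE} is the description of the graph algebra by internally connected graphs \cite{SW}. The induction in Proposition~\ref{prop:MC} is the usual one for Maurer--Cartan spaces \cite{Hi,Ge}.

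\subsection{Plan of the paper}
Section~\ref{s:prelim} fixes notation and states the standard facts we need. Section~\ref{s:formal} proves Theorem~\ref{thm:formal}. Section~\ref{s:descent} reduces both sides of Theorem~\ref{thm:main} to unions of balls, and Section~\ref{s:proof} concludes.

\section{Preliminaries}\label{s:prelim}

\subsection{Generalities}\label{ss:gen}
Throughout, $n\geq m+2\geq3$. An \emph{algebra} is a non-negatively graded dg commutative algebra, over $\Q$ and unital unless stated otherwise. We write $\Omega^*(Y)$ for the Sullivan forms on a space $Y$, and $\bar\Omega^*(Y)$ for the augmentation ideal when $Y$ is pointed. A model of a pointed space is joined to $\Omega^*(Y)$ by augmented quasi-isomorphisms. Two diagrams are \emph{equivalent} if they are joined by a zigzag of natural weak equivalences. A diagram of algebras is \emph{formal} if it is equivalent to its cohomology.

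We use Sullivan's theory as presented in \cite{BG}. Algebras form a cofibrantly generated model category whose fibrations are the surjections; let $Q$ be a functorial cofibrant replacement. The realization $\langle A\rangle=\mathrm{Mor}(A,\Omega^*(\Delta^\bullet))$ takes quasi-isomorphisms of cofibrant algebras to weak equivalences. If $Y$ is simply connected with finite-dimensional rational homology, the natural map $Y\to\langle Q\Omega^*(Y)\rangle$ is a rationalization.

For a contravariant diagram $F$ of algebras on a poset $I$, we take $\holim F$ to be the Thom--Whitney algebra. Its elements are the families $b_\sigma\in\Omega^*(\Delta^p)\otimes F(i_0)$, indexed by chains $\sigma=(i_0\leq\dots\leq i_p)$ and compatible with faces and degeneracies. It computes the homotopy limit of the underlying complexes and is functorial in $(I,F)$. A natural derivation of $F$ acts on it as a derivation.

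A poset is \emph{codirected} if it is nonempty and any two elements have a lower bound. We need the following case of the Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lu}.

\begin{lemma}\label{lem:cover}
Let $i\mapsto Y_i$ be an order-preserving map from a poset to the open subsets of a space $Y$. If $\{i\mid y\in Y_i\}$ is codirected for every $y\in Y$, then $\hocolim Y_i\to Y$ is a weak equivalence. Hence $\Omega^*(Y)\to\holim\Omega^*(Y_i)$ is a quasi-isomorphism.
\end{lemma}

Finally, let $\Arn(S)$ be the rational cohomology of the configuration space $\Conf_S(\R^n)$ of a finite set $S$. By Arnold and Cohen \cite{Co} it has dimension $|S|!$ and is generated by the direction classes $\omega_{st}$ of degree $n-1$, subject to
\begin{equation}\label{eq:arnold}
\omega_{ts}=(-1)^n\omega_{st},\qquad \omega_{st}^2=0,\qquad \omega_{st}\omega_{tu}+\omega_{tu}\omega_{us}+\omega_{us}\omega_{st}=0 .
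\end{equation}
It is a functor of the pointed set $S_*=S\sqcup\{*\}$. A pointed map $f$ sends $\omega_{st}$ to $\omega_{f(s)f(t)}$, read as zero if the two indices agree or one of them is $*$.

\subsection{Unions of balls and their embeddings}\label{ss:balls}
Let $\mO$ be the poset, under inclusion, of the open sets
\[
U=U_\infty\sqcup\bigsqcup_{s\in S_U}D_s\subset M,\qquad U_\infty=\{|x|>r_U\},\quad r_U>0,
\]
where the $D_s$ are finitely many open round balls and all the pieces have pairwise disjoint closures. Write $c_s$ for the center of $D_s$, and put $B_U=\{|x|<r_U\}$ and $U_*=U\cup\{\infty\}$. The components of $U_*$ are contractible and are indexed by $S_U\sqcup\{*\}$. An inclusion $U\subset V$ thus induces a map of pointed sets, always denoted by $f$. Taking small balls and a large radius shows:
\begin{equation}\label{eq:weiss}
\{U\in\mO\mid Z\subset U_*\}\text{ is codirected for every finite }Z\subset M_* .
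\end{equation}

Let $X(U)$ be the space of maps $e\colon U\to\R^n=\R^m\times\R^{n-m}$ such that
\begin{itemize}
\item $e(x)=x$ on $U_\infty$, and $e(x)=\lambda_sx+v_s$ on $D_s$, with $\lambda_s>0$ and $v_s\in\R^n$;
\item the closed discs $\overline{e(D_s)}$ lie in $B_U\times\R^{n-m}$;
\item these closed discs are pairwise disjoint.
\end{itemize}
Restriction makes $X$ a contravariant functor on $\mO$.

\begin{lemma}\label{lem:X}
Evaluation at the centers is a homotopy equivalence $X(U)\to\Conf_{S_U}(\R^n)$. The resulting isomorphism $H^*(X(U))\cong\Arn(S_U)$ is natural in $U$.
\end{lemma}

\begin{proof}
Over a configuration of centers in $B_U\times\R^{n-m}\cong\R^n$, the allowed radii form a convex set, and small radii can be chosen continuously. This gives the first claim.

For $U\subset V$, consider the direction from $e(c_s)$ to $e(c_t)$ as a function of $e\in X(V)$. If $f(s)=f(t)$, it is constant. If $f(s)=*\neq f(t)$, it is null-homotopic, because $e(c_t)$ stays in the convex set $B_V\times\R^{n-m}$, which misses $e(c_s)=c_s$. If $f(s)$ and $f(t)$ are distinct balls, slide $c_s$ and $c_t$ to their centers.
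\end{proof}

\subsection{Fulton--MacPherson spaces}\label{ss:FM}
For a finite set $T$, the space $\IF_m(T)$ is the Fulton--MacPherson compactification of the space of injections $T_*\to S^m$ with $*\mapsto\infty$. For any $Z\subset\R^m$, let $\IF_Z(T)$ be the preimage of $(Z\cup\{\infty\})^T$ under the projection $\IF_m(T)\to(S^m)^T$. We use three standard properties; see \cite{Si}, \cite[Section 6]{Tu} and \cite{DT}.
\begin{enumerate}
\item[(F1)] The fiber of the projection over $g\colon T\to S^m$ is
\[
\FM_m\bigl(g^{-1}(\infty)\sqcup\{*\}\bigr)\times\prod_{x\in\R^m}\FM_m\bigl(g^{-1}(x)\bigr),
\]
where $\FM_m$ is a point in arities $0$ and $1$. The operad $\FM_m$ acts by composition in these factors, the infinitesimal left action taking place in the first one.
\item[(F2)] Smooth families of embeddings induce continuous families of maps of compactifications. They act on infinitesimal configurations through the derivative.
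\item[(F3)] The quotient maps $\Conf_T(\R^n)\to\FM_n(T)$ extend to a map of infinitesimal bimodules $\IF_n\to\FM_n$.
\end{enumerate}
About $\FM_n^\Q$ we need only that it receives an operad map from $\FM_n$ which is a rationalization in each arity.

Infinitesimal $\FM_m$-bimodules are the presheaves on a topological category. Weak equivalences and homotopy colimits are therefore aritywise. We compute derived mapping spaces in the projective model structure, in which every object is fibrant.

\subsection{Graph algebras}\label{ss:graphs}
Kontsevich's algebra $\Graphs(S)$ is spanned by the graphs with external vertices $S$ and with unlabeled internal vertices of valence at least three, such that every component meets $S$. Tadpoles and multiple edges are allowed. Edges have degree $n-1$ and internal vertices have degree $-n$. These are ordered up to Koszul signs, and reversing an edge costs $(-1)^n$. The product glues graphs along $S$. The differential is the signed sum of the contractions of the edges that have an internal end and are not tadpoles. A pointed map $f$ moves the edges at $s$ to $f(s)$, and kills the graph if some edge would go to $*$.

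As a graded algebra, $\Graphs(S)$ is free on the \emph{internally connected} graphs, those that are not products. Suppose such a graph has $e$ edges, $v$ internal vertices and $h\geq1$ half-edges at $S$. Then $3v\leq2e-h$, so its degree is at least $((n-3)e+nh)/3>0$. Since the differential lowers $e$, the algebra $\Graphs(S)$ is cofibrant.

We recall the proof of the next lemma, because \cite{LV} excludes tadpoles and multiple edges.

\begin{lemma}\label{lem:graphs}
There is a quasi-isomorphism $\Graphs(S)\to\Arn(S)$, natural in $S_*$.
\end{lemma}

\begin{proof}
Write $\omega_{st}$ for the edge from $s$ to $t$. In $\Graphs(S\sqcup\{u\})$, the graphs in which $u$ is isolated, or is univalent with an external neighbor, span the subcomplex $\Graphs(S)\otimes\mathrm{span}(1,\omega_{su}\mid s\in S)$. In the quotient, the graphs in which $u$ has valence at least two span a subcomplex. In the remaining graphs, $u$ is univalent with an internal neighbor. The component of the differential from the latter graphs to the former contracts the edge at $u$, and this is a bijection. So the quotient is acyclic.

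By induction, $H^*(\Graphs(S))$ has a basis of $|S|!$ products of edges. Dividing out the graphs with internal vertices and their boundaries therefore gives a natural quasi-isomorphism $\Graphs(S)\to H^*(\Graphs(S))$. The cases $|S|=1,2$ show that $\omega_{ss}$ and $\omega_{st}^2$ are exact, and the boundary of the tripod is the last relation in \eqref{eq:arnold}. We get a natural surjection $\Arn(S)\to H^*(\Graphs(S))$ between spaces of the same dimension.
\end{proof}

\subsection{Hairy graph complexes}\label{ss:HGC}
We recall the definition from \cite{FTW}. Let $W_{e,h}$ be the finite-dimensional space spanned by the connected graphs with $e$ edges, $h$ numbered hairs, and internal vertices of valence at least three. Degrees and signs are as above, but the grading is now homological. For a non-unital algebra $A$, with $A^p$ placed in degree $-p$, put
\[
W_e(A)=\bigoplus_{h=1}^{2e}\bigl(W_{e,h}\otimes A^{\otimes h}\bigr)_{\Sigma_h},\qquad \HGC_{A,n}=\prod_{e\geq1}W_e(A).
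\]
The $L_\infty$-operations $\ell_r$ have degree $-1$, and $\ell_1=d_A+\delta_{split}+\delta_{join}$. The term $\delta_{split}$ splits an internal vertex. The terms $\delta_{join}$ and $\ell_r$, $r\geq2$, attach at least two hairs, including one from each argument, to a new internal vertex. This vertex gets a new hair, decorated by the product of their decorations. Signs and multiplicities are those of the transpose of edge contraction, with the Koszul rule for decorations. Every operation other than $d_A$ adds one to the total number of edges.

The simplicial set $\MC_\bullet(\HGC_{A,n})$ consists of the elements $x$ of degree zero in $\prod_e\bigl(W_e(A)\otimes\Omega^*(\Delta^\bullet)\bigr)$ with $\sum_{r\geq1}\ell_r(x,\dots,x)/r!=0$. Here $\ell_1$ includes the differential of forms.

Let $\Q^S$ be the algebra of functions on $S_*$ that vanish at $*$.

\begin{lemma}\label{lem:CE}
We have $\MC_\bullet(\HGC_{\Q^S,n})\cong\langle\Graphs(S)\rangle$, naturally in $S_*$.
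\end{lemma}

\begin{proof}
The algebra $\Q^S$ has a basis of orthogonal idempotents indexed by $S$. A hairy graph decorated by these is an internally connected graph: attach each hair to the vertex that labels it. So an element $x$ of degree zero is the same as a map of graded algebras $\Graphs(S)\to\Omega^*(\Delta^\bullet)$, and this correspondence is natural.

Splitting a vertex is transpose to contracting an edge between internal vertices. Hairs can be joined only if they have the same label $s$. Joining hairs of $r$ graphs is then transpose to contracting an edge from an internal vertex to $s$, in the case where the result has $r$ internally connected factors. Thus the Maurer--Cartan equation says that the algebra map commutes with the differentials.
\end{proof}

\section{Logarithmic forms and formality}\label{s:formal}

\subsection{A formality criterion}
All derivations below have degree zero and commute with the differential. An \emph{Euler derivation} of a diagram of algebras is a natural derivation that acts on $H^p$ as multiplication by $p$.

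\begin{lemma}\label{lem:euler}
A diagram of algebras $B$ with an Euler derivation $\theta$ is formal.
\end{lemma}

\begin{proof}
For $j\geq0$, let $B_j$ be $B[t]\oplus dt\,B[t]$, with $|t|=0$, $|dt|=1$ and differential
\[
a+dt\,b\longmapsto da+dt\,\bigl((\partial_t+\theta-j)a-db\bigr).
\]
Since $\theta$ is a derivation, the products $B_i\otimes B_j\to B_{i+j}$ make $\bigoplus_jB_j$ an algebra. Setting $t=dt=0$ gives an algebra map to $B$.

On $H^p(B)[t]$, the operator $\partial_t+\theta-j$ equals $\partial_t+p-j$. It is bijective for $p\neq j$. For $p=j$ it is surjective and its kernel is the constants. Hence $H^*(B_j)$ lies in degree $j$ and maps isomorphically onto $H^j(B)$.

Let $\tau B_j\subset B_j$ consist of everything in degrees below $j$ and the cocycles in degree $j$. Then
\[
B\longleftarrow\bigoplus_j\tau B_j\longrightarrow\bigoplus_jH^j(B_j)=H^*(B)
\]
are natural quasi-isomorphisms of algebras.
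\end{proof}

\subsection{Complements of graphic arrangements}
For $U\in\mO$ and a set $G$ of two-element subsets of $S_U$, put
\[
C_G=\{z\in\C^{S_U}\mid z_s\neq z_t\text{ whenever }\{s,t\}\in G\}.
\]
If $U\subset V$ and $G'$ is such a set for $V$, let $f^*G'$ consist of the pairs $\{s,t\}$ with $\{f(s),f(t)\}\in G'$. Order the pairs $(U,G)$ by declaring $(U,G)\leq(V,G')$ when $U\subset V$ and $G\subset f^*G'$. The maps $C_{G'}\to C_G$, $z\mapsto z\circ f$, with the convention $z_*=0$, make $C$ a contravariant functor on this poset.

\begin{lemma}\label{lem:log}
There is a natural quasi-isomorphism $\mA(G)\to\Omega^*(C_G)$, where $\mA$ is a diagram of algebras over $\Q$ with an Euler derivation $\theta$.
\end{lemma}

\begin{proof}
Let $\mA\to\Omega^*(C)$ be a cofibrant replacement in the projective model structure on diagrams. Then $\mA_\C=\mA\otimes\C$ is a cofibrant diagram of complex algebras.

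Let $L(G)$ be the complex algebra of forms on $C_G$ generated by the $d\log(z_s-z_t)$ with $\{s,t\}\in G$. These algebras form a subdiagram of the de Rham algebras, with zero differential. Brieskorn's theorem \cite[Lemme 5]{Br} says that, on the complement of any complex hyperplane arrangement, the algebra generated by the logarithmic differentials of the equations maps isomorphically onto cohomology. The de Rham algebra is naturally equivalent to $\Omega^*(C_G)\otimes\C$ \cite[\S11]{FHT}. As $\mA_\C$ is cofibrant, there is a natural quasi-isomorphism $q\colon\mA_\C\to L$. It is surjective because $L$ has zero differential.

Let $\epsilon$ have degree zero and square zero, and consider the maps of diagrams of algebras
\[
\mA_\C\xrightarrow{\ a\,\mapsto\,a+\epsilon|a|\,q(a)\ }\mA_\C\oplus\epsilon L\xleftarrow{\ 1\oplus q\ }\mA_\C\oplus\epsilon\mA_\C .
\]
The second is a surjective quasi-isomorphism, so the first lifts through it. The lift has the form $a\mapsto a+\epsilon\theta_\C(a)$, where $\theta_\C$ is a natural derivation with $q\theta_\C(a)=|a|\,q(a)$. So $\theta_\C$ is an Euler derivation.

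Choose a $\Q$-linear map $\rho\colon\C\to\Q$ with $\rho(1)=1$. Then $1\otimes\rho\colon\mA_\C\to\mA$ is a natural $\mA$-linear chain retraction. Hence $\theta=(1\otimes\rho)\circ\theta_\C|_{\mA}$ is an Euler derivation of $\mA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formal}}
Write $\R^n=\R^{n-2}\times\C$ with $\R^m\subset\R^{n-2}$. This is where the codimension is used. A point of $X(U)$ becomes a pair $(\phi,z)$ with $\phi\colon U\to\R^{n-2}$ and $z\in\C^{S_U}$.

Let $P$ be the convex space of all maps $\phi\colon U\to\R^{n-2}$ that satisfy the first two conditions in the definition of $X(U)$, with $n-2$ in place of $n$. Let $P_G\subset P$ be the open subset on which $\overline{\phi(D_s)}$ and $\overline{\phi(D_t)}$ are disjoint for every pair $\{s,t\}\notin G$. For $G\subset G'$, the product $P_G\times C_{G'}$ is an open subset of $X(U)$.

Let $I(U)$ be the poset of pairs $G\subset G'$, in which a pair increases when $G$ grows and $G'$ shrinks. Among the pairs whose product contains a given point $(\phi,z)$ there is a least one: $G$ records which closed discs meet under $\phi$, and $G'$ records which coordinates of $z$ differ. Lemma~\ref{lem:cover} and the K\"unneth theorem give quasi-isomorphisms
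\[
\Omega^*(X(U))\longrightarrow\holim_{I(U)}\Omega^*(P_G\times C_{G'})\longleftarrow\holim_{I(U)}\Omega^*(P_G)\otimes\mA(G')=:\mB(U).
\]

For $U\subset V$, the restriction $X(V)\to X(U)$ is given on $P_G\times C_{G'}$ by a product of maps $P_G\to P_{f^*G}$ and $C_{G'}\to C_{f^*G'}$. Indeed, two balls of $U$ that lie in the same piece of $V$, or one of which lies in $V_\infty$, have disjoint closed images under every $\phi$. So the zigzag is natural in $U$, through $f^*\colon I(V)\to I(U)$. The derivation $1\otimes\theta$ induces a natural derivation $\Theta$ of $\mB$.

It remains to compute $\Theta$ on cohomology. Suppose first that $U$ has two balls, and let $G_1$ consist of the only pair. Then $I(U)$ has three elements, and the cover consists of two open sets and their intersection:
\[
P_\emptyset\times\C^2\simeq S^{n-3},\qquad P\times C_{G_1}\simeq S^1,\qquad P_\emptyset\times C_{G_1}\simeq S^{n-3}\times S^1 .
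\]
Here $P_\emptyset\simeq S^{n-3}$ by shrinking the radii, as in Lemma~\ref{lem:X}. The two open sets have no cohomology in degree $n-1$. So the Mayer--Vietoris sequence of $\mB(U)$ gives a surjection
\[
H^{n-3}(P_\emptyset)\otimes H^1(C_{G_1})\longrightarrow H^{n-1}(\mB(U))
\]
that intertwines $1\otimes\theta$ and $\Theta$. Thus $\Theta$ is the identity on $H^{n-1}(\mB(U))$.

For a general $U$, the class $\omega_{st}$ comes from $U_\infty\sqcup D_s\sqcup D_t$, so $\Theta\omega_{st}=\omega_{st}$ by naturality. These classes have degree $n-1$ and generate the cohomology. Therefore $(n-1)\Theta$ is an Euler derivation of $\mB$, and Lemma~\ref{lem:euler} applies. \qed

\section{Reduction to unions of balls}\label{s:descent}

\subsection{Infinitesimal bimodules}
For $Z\subset\R^m$, put $\Phi(Z)=\Map(Q\IF_Z,\FM_n^\Q)$, where $Q$ now denotes a functorial cofibrant replacement of infinitesimal bimodules. Then $\Phi(M)$ is the left-hand side of Theorem~\ref{thm:main}.

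\begin{prop}\label{prop:bimod}
\textup{(a)} The map $\Phi(M)\to\holim_{U\in\mO}\Phi(U)$ is a weak equivalence.

\textup{(b)} There is a map $X(U)\to\Phi(U)$, natural in $U\in\mO$, which is a rationalization.
\end{prop}

\begin{proof}
(a) By \eqref{eq:weiss}, Lemma~\ref{lem:cover} applies to the open subsets $\IF_U(T)$ of $\IF_M(T)$. So $\hocolim_U\IF_U\to\IF_M$ is a weak equivalence. Derived mapping spaces turn homotopy colimits in the source into homotopy limits.

(b) A point $e\in X(U)$ extends to an embedding $U_*\to S^n$ that is standard near $\infty$. Its derivative on $U$ is everywhere a positive multiple of the inclusion $\R^m\subset\R^n$. By (F1)--(F3), it induces a map of infinitesimal $\FM_m$-bimodules
\[
\IF_U\to\IF_n\to\FM_n\to\FM_n^\Q .
\]
This defines a natural map $X(U)\to\Map(\IF_U,\FM_n^\Q)\to\Phi(U)$.

Let $S=S_U$ and $Z=\{c_s\mid s\in S\}$. Contract each component of $U_*$ to its center by homotheties, using the inversion chart at $\infty$. The space $\IF_U(T)$ is a disjoint union of products of compactified configuration spaces of these components. Their coordinates are positions, directions and ratios of distances \cite{Si}, and homotheties change only the positions. So the contraction extends to a deformation retraction of $\IF_U(T)$ onto $\IF_Z(T)$. By (F1),
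\[
\IF_Z(T)=\coprod_{g\colon T\to S_*}\FM_m\bigl(g^{-1}(*)\sqcup\{*\}\bigr)\times\prod_{s\in S}\FM_m\bigl(g^{-1}(s)\bigr).
\]
This is the free infinitesimal bimodule on the single point $(c_s)\in\IF_Z(S)$, and in particular it is cofibrant. Hence we have weak equivalences
\[
\Phi(U)\longrightarrow\Phi(Z)\longleftarrow\Map(\IF_Z,\FM_n^\Q)=\FM_n^\Q(S).
\]
Under them our map becomes the composite $X(U)\to\Conf_S(\R^n)\to\FM_n(S)\to\FM_n^\Q(S)$. It is a rationalization by Lemma~\ref{lem:X}.
\end{proof}

\subsection{Maurer--Cartan spaces}
Abbreviate $\Psi(A)=\MC_\bullet(\HGC_{A,n})$.

\begin{prop}\label{prop:MC}
\textup{(a)} The functor $\Psi$ takes quasi-isomorphisms of non-unital algebras to weak equivalences.

\textup{(b)} The map $\Psi(\bar\Omega^*(M_*))\to\holim_{U\in\mO}\Psi(\bar\Omega^*(U_*))$ is a weak equivalence.
\end{prop}

\begin{proof}
We first check both statements for the functor $A\mapsto(W_e(A),d_A)$ to complexes. In characteristic zero it is a natural retract of a finite sum of shifts of the functors $A^{\otimes h}$. This gives (a). For (b), the complex $\bar\Omega^*(U_*)^{\otimes h}$ is a natural retract of $\Omega^*(U_*)^{\otimes h}$, which maps quasi-isomorphically to $\Omega^*(U_*^h)$. The same holds for $M_*$, whose homology is finite-dimensional by Alexander duality. Finally, $\Omega^*(M_*^h)\to\holim_U\Omega^*(U_*^h)$ is a quasi-isomorphism by \eqref{eq:weiss} and Lemma~\ref{lem:cover}.

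For a chain complex $W$, let $E(W)$ be the simplicial vector space of elements of degree $0$ in $W\otimes\Omega^*(\Delta^\bullet)$, and let $K(W)$ be that of cycles of degree $-1$. Since $W\otimes\Omega^*(\Delta^\bullet)$ is a simplicial frame of $W$, the space $K(W)$ is the derived mapping space to $W$ from the complex $\Q$ in degree $-1$, and $E(W)$ is the one from its cone. So $K$ preserves weak equivalences and homotopy limits, $E(W)$ is contractible, and $d\colon E(W)\to K(W)$ is a fibration.

Let $\Psi_e(A)$ be the Maurer--Cartan space of the quotient of $\HGC_{A,n}$ by the graphs with more than $e$ edges. For a simplex $x$ of $\Psi_{e-1}(A)$, let $\kappa(x)$ be the part with $e$ edges of $\sum_r\ell_r(x,\dots,x)/r!$. All operations other than the internal differential add an edge. Therefore $\kappa(x)$ is a cycle, by the Bianchi identity, and a lift of $x$ to $\Psi_e(A)$ is an element $y\in E(W_e(A))$ with $dy=-\kappa(x)$. That is,
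\[
\Psi_e(A)=\Psi_{e-1}(A)\times_{K(W_e(A))}E(W_e(A)),
\]
naturally in $A$, and this is a homotopy pullback. Since $\Psi_0$ is a point and homotopy limits commute with one another, (a) and (b) hold for each $\Psi_e$ by induction. They then hold for $\Psi$, which is the limit of the tower of fibrations $(\Psi_e)$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Proposition~\ref{prop:bimod}(b), Theorem~\ref{thm:formal}, and Lemmas~\ref{lem:X} and~\ref{lem:graphs} give equivalences of diagrams of algebras on $\mO$:
\[
\Omega^*(\Phi(U))\simeq\Omega^*(X(U))\simeq\Arn(S_U)\simeq\Graphs(S_U).
\]
Apply $\langle Q(-)\rangle$. The space $\Phi(U)$ is simply connected and rational, with finite-dimensional rational homology, and the algebra $\Graphs(S_U)$ is cofibrant. We obtain equivalences of diagrams of spaces
\[
\Phi(U)\simeq\langle\Graphs(S_U)\rangle\cong\Psi(\Q^{S_U})\simeq\Psi(\bar\Omega^*(U_*)).
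\]
The middle one is Lemma~\ref{lem:CE}. The last one comes from Proposition~\ref{prop:MC}(a), since the inclusion of the locally constant functions $\Q^{S_U}\to\bar\Omega^*(U_*)$ is a natural quasi-isomorphism. Now take homotopy limits over $\mO$ and use Propositions~\ref{prop:bimod}(a) and~\ref{prop:MC}:
\begin{align*}
\IBimod^h_{\FM_m}(\IF_M,\FM_n^\Q)&\simeq\holim_{U\in\mO}\Phi(U)\simeq\holim_{U\in\mO}\Psi(\bar\Omega^*(U_*))\\
&\simeq\Psi(\bar\Omega^*(M_*))\simeq\Psi(\bar R)=\MC_\bullet(\HGC_{\bar R,n}).
\end{align*}
This proves Theorem~\ref{thm:main}. \qed

\end{document}
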